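\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,bm,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\I}{\bm{I}}
\newcommand{\e}{\bm{e}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\title{A short proof of the Plancherel theorem\\ for coloured stochastic vertex models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This note concerns the spectral theory of the $\mathfrak{sl}_{n+1}$ higher-spin vertex model, due to Borodin and Wheeler.
\begin{enumerate}
\item We prove their Plancherel theorem, and the orthogonality of the non-symmetric spin Hall--Littlewood functions, starting from the vertex weights and quoting no earlier result. The Cauchy identity imposes a linear relation on the errors in the orthogonality relations, and a look at $q=1$ shows that all of these errors vanish. Hecke operators, fusion, Drinfeld twists and monomial expansions are not needed.
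\item As an independent supplement, we derive their coloured/colour-blind matching theorem from a single exchange relation.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}

Plancherel theorems for the Bethe Ansatz eigenfunctions of $\mathfrak{sl}_2$-related particle systems were found by Borodin--Corwin--Petrov--Sasamoto \cite{BCPS1,BCPS2}, and were brought into the setting of vertex models in \cite{Bor,BP}. There the eigenfunctions are explicit sums over the symmetric group, and orthogonality is proved by integrating term by term.

The higher-rank theorem is due to Borodin--Wheeler \cite[Theorems 1.4.1 and 9.4.1]{BW}. They follow the same plan, which now requires much more:
\begin{itemize}
\item Hecke exchange relations, obtained by fusion and path switching \cite[Chapter 5]{BW};
\item an expansion over the symmetric group, obtained from Drinfeld twists \cite[Chapter 6]{BW};
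\item a study of the poles of each term, a combinatorial lemma from the rank-one theory, and an induction on the length of a permutation \cite[Chapter 8]{BW}.
\end{itemize}
The orthogonality has since been applied, for instance in \cite{ABW}, but we know of no second proof for general spin. For the Hecke-algebraic theory at spin $s=0$, see \cite{DL}.

Our proof uses none of these three ingredients. The Cauchy kernel of the eigenfunctions $f_\mu$ and their duals $g^*_\mu$ is a reproducing kernel for the scalar product. Applied to $g^*_\nu$, this says that
\begin{equation}\label{relation}
\sum_\mu \big(\langle f_\mu,g^*_\nu\rangle-[\mu=\nu]\big)\,g^*_\mu=0,
\end{equation}
where $[P]$ is $1$ if $P$ is true and $0$ otherwise. The sum is a priori infinite and the $g^*_\mu$ are not homogeneous, so linear independence would not be enough to finish. However, the coefficients are holomorphic in $q$, and at $q=1$ the $g^*_\mu$ are monomials. The lowest order of \eqref{relation} in $q-1$ then shows that every coefficient is zero. Completeness follows by counting dimensions.

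Much of the surrounding material is known. The Cauchy identity, its derivation by commuting row operators, and the residue computation behind the reproducing property all come from \cite[Theorems 4.3.1 and 9.4.1]{BW}; we prove them again here. Cauchy identities were used to prove spectral orthogonality in \cite{BCPS1,Bor}. Passing from one orthogonality relation to the other by linear independence is illustrated for one variable in \cite[Section 7]{BP}, and is the idea of the classical criterion for dual bases \cite[I.(4.6)]{Mac}. A finite linear system is shown to be non-singular by setting $q=1$, for another purpose, in \cite[Section 11.9]{BW}. Our contribution is the solution of the infinite system \eqref{relation} and the dimension count, together with a direct verification of the one Yang--Baxter equation that they require.

\subsection{The model}

Fix $n\ge1$ and complex numbers $q,s$ with $s^2\ne1$, and let $\mathbb N=\{0,1,2,\dots\}$. A horizontal edge has a label in $\{0,1,\dots,n\}$, which is the colour of the path on it, or $0$ if there is none. A vertical edge has a vector $\I\in\mathbb N^n$ of colour multiplicities. We write $|\I|=\sum_kI_k$ and $I_{>j}=\sum_{k>j}I_k$. The unit vectors are $\e_1,\dots,\e_n$, and $\e_0=\bm0$.

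A vertex has a bottom state $\I$, an incoming horizontal label $i$ and an outgoing horizontal label $j$. Its top state is $\I+\e_i-\e_j$. Its weight is $L_x(\I;i,j)$ in a row directed to the right, and $M_x(\I;i,j)$ in a row directed to the left \cite[Section 2.2]{BW}:
\begin{equation}\label{weights}
\renewcommand{\arraystretch}{1.35}
\begin{array}{|c|c|c|}
\hline
 & (1-sx)\,L_x(\I;i,j) & (1-sx)\,M_x(\I;i,j)\\ \hline
i=j=0 & 1-sxq^{|\I|} & q^{-|\I|}-sx\\
i>j=0 & 1-s^2q^{|\I|} & x(s^2-q^{-|\I|})\\
i=j>0 & (x-sq^{I_j})q^{I_{>j}} & (xq^{-I_j}-s)q^{-I_{>j}}\\ \hline
0=i<j & x(1-q^{I_j})q^{I_{>j}} & (1-q^{-I_j})q^{-I_{>j}}\\
0<i<j & x(1-q^{I_j})q^{I_{>j}} & s(q^{-I_j}-1)q^{-I_{>j}}\\
i>j>0 & s(1-q^{I_j})q^{I_{>j}} & x(q^{-I_j}-1)q^{-I_{>j}}\\ \hline
\end{array}
\end{equation}
These weights vanish whenever the top state would have a negative entry.

Columns are numbered $0,1,2,\dots$. A \emph{state} assigns to each column a vector in $\mathbb N^n$, with finitely many of them nonzero. The empty state is $\varnothing$. A composition $\mu\in\mathbb N^n$ stands for the state with one path of colour $i$ in column $\mu_i$, for each $i$. Let $\bra{\kappa}\C_a(x)\ket{\nu}$ be the weight of a row of $L_x$-vertices with bottom state $\kappa$, top state $\nu$, label $a$ at the left end and label $0$ far to the right. Define $\bra{\kappa}\B_a(x)\ket{\nu}$ in the same way from $M_x$-vertices. Following \cite[Sections 3.4 and 4.3]{BW}, set
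\[
f_\mu(x)=\bra{\varnothing}\C_1(x_1)\cdots\C_n(x_n)\ket{\mu},
\qquad
g^*_\mu(x)=\frac{q^{n(n+1)/2}}{(q-1)^n}\,\bra{\mu}\B_1(x_1)\cdots\B_n(x_n)\ket{\varnothing}.
\]
We also need
\[
u(x)=\frac{x-s}{1-sx},\qquad \xi_\mu(x_1,\dots,x_n)=\prod_{i=1}^n\frac{u(x_i)^{\mu_i}}{1-sx_i}.
\]
By Lemma \ref{lem:first} below, $g_\mu^*$ is a polynomial in $q$, and adding $1$ to all parts of $\mu$ multiplies $f_\mu$ and $g^*_\mu$ by $\prod_iu(x_i)$. This rule defines both functions for all $\mu\in\mathbb Z^n$.

\subsection{Plancherel theory}

Let $\mathcal C^n$ be the space of finitely supported functions $\mathbb Z^n\to\mathbb C$, and let $\mathcal L^n$ be the span of the $\xi_\mu$, $\mu\in\mathbb Z^n$. For $s\ne0$ we have $u(\infty)=-1/s$ and $1+su(x)=(1-s^2)/(1-sx)$. So $\mathcal L^n$ consists of the Laurent polynomials in the $u(x_i)$ that vanish when any $x_i\to\infty$, which is its definition in \cite{BW}.

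Choose bounded open sets $D_1,\dots,D_n\subset\mathbb C$ with smooth, positively oriented boundaries $C_1,\dots,C_n$, such that
\begin{equation}\label{contours}
s\in D_1,\qquad \overline{D_i}\cup q\overline{D_i}\subset D_{i+1},\qquad 1-sx\ne0\ \text{ on }\overline{D_n}.
\end{equation}
With $\bar x=(x_1^{-1},\dots,x_n^{-1})$, the scalar product is
\begin{equation}\label{scalar}
\langle\Psi,\Phi\rangle=\frac1{(2\pi\sqrt{-1})^n}\oint_{C_1}\frac{dx_1}{x_1}\cdots\oint_{C_n}\frac{dx_n}{x_n}\,
\prod_{i<j}\frac{x_j-x_i}{x_j-qx_i}\,\Psi(\bar x)\Phi(x).
\end{equation}
The $D_i$ need not be connected. This covers both the nested contours of \cite[Section 8.1]{BW} and the residue sums that replace them there when such contours do not exist. The two transforms are
\[
\mathfrak G[\alpha]=\sum_{\mu\in\mathbb Z^n}\alpha(\mu)g^*_\mu\quad(\alpha\in\mathcal C^n),
\qquad
\mathfrak F[\Phi](\mu)=\langle f_\mu,\Phi\rangle\quad(\Phi\in\mathcal L^n).
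\]

\begin{thm}[Theorems \ref{thm:orthog} and \ref{thm:plancherel} below]\label{thm:main}
Suppose that $(s^2;q)_n=\prod_{k=0}^{n-1}(1-s^2q^k)$ is nonzero. Then $\langle f_\mu,g^*_\nu\rangle=[\mu=\nu]$ for all $\mu,\nu\in\mathbb Z^n$. The transform $\mathfrak G$ maps $\mathcal C^n$ to $\mathcal L^n$, the transform $\mathfrak F$ maps $\mathcal L^n$ to $\mathcal C^n$, and
\[
\mathfrak F\circ\mathfrak G={\rm id}_{\mathcal C^n},\qquad \mathfrak G\circ\mathfrak F={\rm id}_{\mathcal L^n}.
\]
\end{thm}

The hypothesis says that the contours can separate $s,qs,\dots,q^{n-1}s$ from the pole $1/s$, as is implicit in \cite{BW}. It cannot be dropped, since $f_{(0,\dots,0)}=(s^2;q)_n\prod_i(1-sx_i)^{-1}$.

\subsection{Matching distributions}

The principal probabilistic result of \cite{BW} identifies a distribution in the coloured model with one in the colour-blind model. Unlike Theorem \ref{thm:main}, it has been revisited: Borodin--Bufetov \cite{BB} obtained related identities from colour-position symmetry, and it is a marginal of Galashin's flip theorem \cite{Gal}. Section \ref{sec:matching} gives a brief direct proof. Theorem \ref{thm:main} is proved in Sections \ref{sec:first}--\ref{sec:plancherel} and does not depend on it.

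\section{First properties}\label{sec:first}

\subsection{The functions $f_\mu$ and $g^*_\mu$}

For $N\ge0$ let $\mathcal L_N$ be the space of functions $P(x)\prod_i(1-sx_i)^{-N-1}$, where $P$ is a polynomial of degree at most $N$ in each variable. It has dimension $(N+1)^n$, and the $\xi_\mu$ with $\mu\in\{0,\dots,N\}^n$ are a basis.

\begin{lem}\label{lem:first}
Let $\mu\in\mathbb N^n$.
\begin{enumerate}
\item[(a)] Adding $1$ to all parts of $\mu$ multiplies $f_\mu$ and $g^*_\mu$ by $\prod_iu(x_i)$.
\item[(b)] If all $\mu_i\le N$, then $f_\mu,g^*_\mu\in\mathcal L_N$.
\item[(c)] The function $g^*_\mu$ is a polynomial in $q$, and $g^*_\mu=\xi_\mu$ at $q=1$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After the shift, column $0$ is empty at the top and bottom, and all its left labels are nonzero. By conservation, so are all its right labels. Working upward, each path therefore crosses this column horizontally, with weight $u(x_i)$.

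(b) Only columns $0,\dots,N$ contribute, and the entries of \eqref{weights} have degree at most $1$ in $x$. Each row of $f_\mu$ has a vertex of type $i>j=0$, and each row of $g^*_\mu$ has one of type $0=i<j$. These entries have degree $0$.

(c) The product $q^{|\I|}M_x(\I;i,j)$ is a polynomial in $q$. Since $n-r+1$ paths enter row $r$ from below, the prefactor $q^{n(n+1)/2}$ supplies exactly these powers of $q$. Call a vertex a \emph{turn} if $j\notin\{0,i\}$. Turns are the last three lines of \eqref{weights}, so their weights are divisible by $q-1$. Every row has a turn, because its label changes from $0$ to $r$. Hence $g^*_\mu$ is a polynomial in $q$.

At $q=1$ only configurations with exactly one turn in each row survive. In such a configuration, the label in row $r$ is $0$ before the turn and $r$ after it. Thus the path of colour $r$ rises in column $\mu_r$ to row $r$ and then runs left. At $q=1$ the vertices before the turn have weight $1$, and the $\mu_r$ vertices after it have weight $u(x_r)$. The weight of the turn, divided by $q-1$, tends to $(1-sx_r)^{-1}$. The product is $\xi_\mu$.
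\end{proof}

\subsection{The scalar product}

Fix $s$, and let $\Omega=\{q\in\mathbb C:(s^2;q)_n\ne0\}$. This set has finite complement, so it is connected, and it contains $q=1$.

\begin{lem}\label{lem:holo}
For $q\in\Omega$ there are sets satisfying \eqref{contours}. For $\Psi,\Phi\in\mathcal L^n$, the value $\langle\Psi,\Phi\rangle$ does not depend on their choice, and is holomorphic in $q\in\Omega$.
\end{lem}

\begin{proof}
One may take for $D_i$ the union of the discs with centres $s,qs,\dots,q^{i-1}s$ and radius $\epsilon(|q|+2)^i$, with $\epsilon$ small. Since $u(1/x)=1/u(x)$, we have $\xi_\mu(\bar x)\prod_ix_i^{-1}=\prod_iu(x_i)^{-\mu_i}(x_i-s)^{-1}$. So the only denominators in \eqref{scalar} are $x_i-s$, $1-sx_i$ and $x_j-qx_i$ with $i<j$. Integrate in the order $x_1,x_2,\dots$. By induction, the $i$-th integration takes the sum of the residues at $s,qs,\dots,q^{i-1}s$, whichever sets were chosen. Finally, sets that satisfy \eqref{contours} for one $q$ do so for all nearby $q$, which gives holomorphy.
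\end{proof}

\section{The Cauchy identity}\label{sec:cauchy}

In this section $q\ne0,1$.

\subsection{Intertwining equation}

Consider one column with fixed bottom and top states, crossed by two rows. The $L_x$-row has labels $a$ on the left and $c$ on the right. The $M_y$-row has labels $b$ on the left and $d$ on the right. Let $U(a,b;c,d)$ be the weight when the $L_x$-row is the lower one, and $V(a,b;c,d)$ the weight when it is the upper one. With $\tau=qxy$, put
\[
R(a,b;c,d)=(1-\tau)\,q^{[a<b]}\,[a=c][b=d]+(q-1)\,\tau^{[a<c]}\,[a=b][c=d].
\]
We view $U,V,R$ as matrices with rows $(a,b)$ and columns $(c,d)$. The next statement is a known form of the Yang--Baxter equation; see \cite{KMMO,BM} and \cite[Section 2.3]{BW}. We check it by summation by parts.

\begin{prop}\label{prop:YB}
One has $UR=RV$.
\end{prop}

\begin{proof}
We may take $q,s,x,y$ generic. Fix $a,b,c,d$ and let $\I$ be the bottom state. The $(a,b;c,d)$ entries of both sides vanish unless the top state is $\I+\e_a+\e_d-\e_b-\e_c$, so assume that it is.

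\medskip
\underline{\bf Step 1: The weights as differences.}
Write $\Delta_k^j\,h(k)=h(j+1)-h(j)$. Put $Q_0=s^{-2}$, and $Q_k=q^{I_k+\dots+I_n}$ for $1\le k\le n+1$. Then \eqref{weights} reads
\[
L_x(\I;i,j)=\frac{s(-s)^{[j=0]}}{1-sx}\,\Delta^j_k\,Q_k(x/s)^{[i<k]},
\qquad
M_y(\I;i,j)=\frac{-y(-s)^{-[i=0]}}{1-sy}\,\Delta^j_k\,Q_k^{-1}(s/y)^{[i<k]}.
\]
The prefactors multiply $U$ and $V$ on the right by the same diagonal matrix, with entries proportional to $(-s)^{[c=0]-[d=0]}$. That matrix commutes with $R$, so we drop the prefactors. Set
\begin{gather*}
\zeta=qx/s,\qquad \omega=s/(qy),\\
\phi_k=Q_k(x/s)^{[a<k]},\qquad \psi_l=Q_l^{-1}(s/y)^{[d<l]},\qquad
X_{kl}=\phi_k\psi_l\,q^{[a<l]-[d<k]},
\end{gather*}
so that $X_{kk}=\zeta^{[a<k]}\omega^{[d<k]}$. Replacing $\I$ by $\I+\e_i-\e_j$ multiplies $Q_k$ by $q^{[j<k]-[i<k]}$. Therefore
\begin{align*}
U(a,b;c,d)&=\Delta^c_k\Delta^b_l\,X_{kl}\,q^{[d<k]-[c<l]},
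&U(a,b;m,m)&=(\phi_{m+1}-\phi_m)\,\Delta^b_l\,Q_l^{-1}q^{[a<l]}\omega^{[m<l]},\\
V(a,b;c,d)&=\Delta^c_k\Delta^b_l\,X_{kl}\,q^{[b<k]-[a<l]},
&V(m,m;c,d)&=(\psi_{m+1}-\psi_m)\,\Delta^c_k\,Q_k\,q^{-[d<k]}\zeta^{[m<k]}.
\end{align*}

\medskip
\underline{\bf Step 2: Multiplication by $R$.}
For $k\in\{c,c+1\}$ we have $[c<d]+[d<k]=1$ unless $k=c=d$. For $l\in\{b,b+1\}$ we have $[a<b]=[a<l]$ unless $l-1=a=b$. The first term of $R$ thus contributes $1-\tau$ times
\begin{align}
q^{[c<d]}U(a,b;c,d)&=\Delta^c_k\Delta^b_l\,X_{kl}\,q^{[l\le c]}+(q-1)[c=d]\,\Delta^b_l\,X_{dl}\,q^{-[d<l]},\label{U1}\\
q^{[a<b]}V(a,b;c,d)&=\Delta^c_k\Delta^b_l\,X_{kl}\,q^{[b<k]}-(q-1)[a=b]\,\Delta^c_k\,X_{k,a+1}\,q^{-[k\le a]}\label{V1}
\end{align}
to $UR$ and $RV$, respectively. For the second term we telescope:
\begin{align*}
\sum_{m=0}^n(\phi_{m+1}-\phi_m)\,\tau^{[m<d]}\omega^{[m<l]}&=(\tau-1)\,\omega^{[d<l]}\phi_d+(\omega-1)\,\tau^{[l\le d]}\phi_l,\\
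\sum_{m=0}^n(\psi_{m+1}-\psi_m)\,\tau^{[a<m]}\zeta^{[m<k]}&=(1-\tau)\,\zeta^{[a<k]}\psi_{a+1}+(\zeta-1)\,\tau^{[a<k]}\psi_k.
\end{align*}
There are no boundary terms, because $\phi_{n+1}=\tau\omega\phi_0$ and $\tau\psi_{n+1}=\zeta\psi_0$. It follows that
\begin{align}
\sum_m\tau^{[m<d]}U(a,b;m,m)&=\Delta^b_l\Big((\tau-1)X_{dl}\,q^{-[d<l]}+(\omega-1)\,\tau^{[l\le d]}\zeta^{[a<l]}\Big),\label{U2}\\
\sum_m\tau^{[a<m]}V(m,m;c,d)&=\Delta^c_k\Big((1-\tau)X_{k,a+1}\,q^{-[k\le a]}+(\zeta-1)\,\tau^{[a<k]}\omega^{[d<k]}\Big).\label{V2}
\end{align}
These enter $UR$ and $RV$ with coefficients $(q-1)[c=d]$ and $(q-1)[a=b]$, respectively.

\medskip
\underline{\bf Step 3: Cancellation.}
The last terms of \eqref{U1} and \eqref{V1} cancel the first terms of \eqref{U2} and \eqref{V2}. What remains of the entry of $UR-RV$ is
\begin{equation}\label{remainder}
(1-\tau)S_1+(q-1)(\omega-1)[c=d]\,S_2-(q-1)(\zeta-1)[a=b]\,S_3,
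\end{equation}
where, by the product rule for differences,
\begin{align*}
S_1&=\Delta^c_k\Delta^b_l\,X_{kl}\big(q^{[l\le c]}-q^{[b<k]}\big)=(q-1)[b=c]\,(X_{cc}-X_{c+1,c+1})\\
&=-(q-1)[b=c]\Big((\omega-1)[c=d]\,\zeta^{[a<c]}+(\zeta-1)[a=c]\,\omega^{[d\le c]}\Big),\\
S_2&=\Delta^b_l\,\tau^{[l\le d]}\zeta^{[a<l]}=(\zeta-1)[a=b]\,\tau^{[b<d]}+(1-\tau)[b=d]\,\zeta^{[a<b]},\\
S_3&=\Delta^c_k\,\tau^{[a<k]}\omega^{[d<k]}=(\omega-1)[c=d]\,\tau^{[a<c]}-(1-\tau)[a=c]\,\omega^{[d\le c]}.
\end{align*}
In \eqref{remainder} the first terms of $S_2$ and $S_3$ cancel each other, and their second terms cancel the two terms of $S_1$.
\end{proof}

\subsection{Commutation relations}

We work in the ring $\mathbb C[[y_1-s,\dots,y_n-s]]$, with maximal ideal $\mathfrak m$. The $x_i$ are complex numbers with $sx_i\ne1$, so each $1-x_iy_j$ is invertible.

Fix a state $\nu$ and an integer $r$. Only finitely many $\kappa$ have $\bra\kappa\C_a(x)\ket\nu\ne0$, since paths in this row move right. Also, only finitely many $\kappa$ have $\bra\kappa\B_b(y_j)\ket\nu\notin\mathfrak m^r$. Indeed, the number of paths in $\kappa$ is fixed, at most one of them starts to the right of the support of $\nu$, and that path collects a factor $u(y_j)\in\mathfrak m$ from each empty column it crosses. So, modulo $\mathfrak m^r$, our matrices have finitely many nonzero entries in each column, and their products are defined and associative. In particular,
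\begin{equation}\label{finite}
g^*_\mu(y)\in\mathfrak m^r\ \text{ for all $\mu\in\mathbb N^n$ outside a finite set that does not depend on $q$.}
\end{equation}

\begin{prop}\label{prop:CB}
Let $y$ be one of the $y_j$. For $a>b$ and for $c\ge1$, one has
\[
\C_a(x)\B_b(y)=\frac{1-qxy}{q(1-xy)}\,\B_b(y)\C_a(x),
\qquad
\bra\varnothing\C_c(x)\B_c(y)=\frac{q-1}{q(1-xy)}\,\bra\varnothing.
\]
\end{prop}

\begin{proof}
Fix bottom and top states. Let $U_N$ and $V_N$ be the products of the matrices $U$ and $V$ over columns $0,\dots,N$. Then $U_NR=RV_N$ by Proposition \ref{prop:YB}. The $(a,b;0,0)$ entry of the left side is
\[
q(1-xy)\,U_N(a,b;0,0)+(q-1)\sum_{m\ge1}U_N(a,b;m,m).
\]
In a column of type $U$ with empty bottom and top, right labels $(m,m)$ with $m\ge1$ force left labels $(m,m)$ and weight $u(x)u(y)\in\mathfrak m$. So the sum over $m$ tends to $0$ as $N\to\infty$. For all $a,b$ we obtain
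\[
q(1-xy)\,\C_a(x)\B_b(y)=(1-\tau)\,q^{[a<b]}\,\B_b(y)\C_a(x)+(q-1)[a=b]\sum_{m=0}^n\tau^{[a<m]}\,\B_m(y)\C_m(x).
\]
The first claim is the case $a>b$. The second is the case $a=b=c$, because $\bra\varnothing\B_m=0$ for $m\ge1$ and $\bra\varnothing\B_0=\bra\varnothing\C_0=\bra\varnothing$.
\end{proof}

\subsection{Summation identity}

\begin{prop}\label{prop:cauchy}
As power series in $y_1-s,\dots,y_n-s$,
\begin{equation}\label{cauchy}
\sum_{\mu\in\mathbb N^n}f_\mu(x)\,g^*_\mu(y)=\Pi(x;y):=\prod_{i=1}^n\frac1{1-x_iy_i}\prod_{i<j}\frac{1-qx_jy_i}{1-x_jy_i}.
\end{equation}
\end{prop}

\begin{proof}
Up to the normalization of $g^*_\mu$, the sum is $\bra\varnothing\C_1(x_1)\cdots\C_n(x_n)\B_1(y_1)\cdots\B_n(y_n)\ket\varnothing$. Move $\B_1$ past $\C_n,\dots,\C_2$ by the first relation of Proposition \ref{prop:CB}, and remove $\C_1\B_1$ by the second. Then do the same for $\B_2,\dots,\B_n$. The result is $(q-1)^nq^{-n(n+1)/2}\,\Pi(x;y)$.
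\end{proof}

\section{Orthogonality and Plancherel isomorphisms}\label{sec:plancherel}

\subsection{Reproducing property}

\begin{prop}\label{prop:reproduce}
Let $q\in\Omega\setminus\{0,1\}$ and $\Phi\in\mathcal L_N$. As power series in $y_1-s,\dots,y_n-s$,
\[
\sum_{\mu\in\mathbb N^n}\langle f_\mu,\Phi\rangle\,g^*_\mu(y)=\Phi(y).
\]
\end{prop}

\begin{proof}
By \eqref{finite}, each Taylor coefficient of \eqref{cauchy} is a finite sum, which may be integrated term by term. So the left side is the Taylor series of the following holomorphic function of $y\in D_1^n$:
\[
\langle\Pi(\,\cdot\,;y),\Phi\rangle=\frac1{(2\pi\sqrt{-1})^n}\oint_{C_1}\frac{dx_1}{x_1-y_1}\cdots\oint_{C_n}\frac{dx_n}{x_n-y_n}\,
\prod_{i<j}\frac{(x_j-x_i)(x_j-qy_i)}{(x_j-qx_i)(x_j-y_i)}\,\Phi(x).
\]
By \eqref{contours}, the only pole in $x_1\in D_1$ is $x_1=y_1$. There all factors of the product with $i=1$ equal $1$. The same argument now applies to $x_2$, then to $x_3$, and so on. The value is $\Phi(y)$.
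\end{proof}

\subsection{Orthogonality}

\begin{thm}\label{thm:orthog}
For $q\in\Omega$ and $\mu,\nu\in\mathbb Z^n$, one has $\langle f_\mu,g^*_\nu\rangle=[\mu=\nu]$.
\end{thm}

\begin{proof}
Since $u(1/x)u(x)=1$, adding the same integer to all parts of $\mu$ and $\nu$ changes neither side. So we may assume $\mu,\nu\in\mathbb N^n$. Fix $\nu$, and put
\[
d_\mu(q)=\langle f_\mu,g^*_\nu\rangle-[\mu=\nu],\qquad \mu\in\mathbb N^n.
\]
By Lemmas \ref{lem:first} and \ref{lem:holo}, each $d_\mu$ is holomorphic on $\Omega$. Proposition \ref{prop:reproduce} with $\Phi=g^*_\nu$ gives
\begin{equation}\label{defect}
\sum_{\mu\in\mathbb N^n}d_\mu(q)\,g^*_\mu(y)=0,\qquad q\in\Omega\setminus\{0,1\}.
\end{equation}

Suppose that some $d_\mu$ is not identically zero. As $\Omega$ is connected, its order of vanishing at $q=1$ is finite. Let $r\ge0$ be the least such order among all the $d_\mu$. The limits $c_\mu=\lim_{q\to1}(q-1)^{-r}d_\mu(q)$ then exist and are not all zero. Divide \eqref{defect} by $(q-1)^r$, and let $q\to1$ in each Taylor coefficient. By \eqref{finite}, each of these limits is taken in a fixed finite sum. By Lemma \ref{lem:first}(c), we obtain
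\[
\sum_{\mu\in\mathbb N^n}c_\mu\,u(y_1)^{\mu_1}\cdots u(y_n)^{\mu_n}=0.
\]
But $u(s)=0$ and $u'(s)\ne0$, so the $u(y_i)$ are local coordinates at $(s,\dots,s)$. Hence every $c_\mu$ is zero, a contradiction.
\end{proof}

\subsection{Plancherel isomorphisms}

\begin{thm}\label{thm:plancherel}
For $q\in\Omega$, the map $\mathfrak G:\mathcal C^n\to\mathcal L^n$ is a bijection, and its inverse is $\mathfrak F$.
\end{thm}

\begin{proof}
The $(N+1)^n$ functions $g^*_\mu$ with $\mu\in\{0,\dots,N\}^n$ lie in $\mathcal L_N$ by Lemma \ref{lem:first}(b). They are linearly independent by Theorem \ref{thm:orthog}, so they span $\mathcal L_N$. Since $\mathcal L^n$ is the union of the spaces $\prod_iu(x_i)^{-k}\mathcal L_N$, the $g^*_\mu$ with $\mu\in\mathbb Z^n$ span exactly $\mathcal L^n$. Thus every $\Phi\in\mathcal L^n$ equals $\mathfrak G[\alpha]$ for some $\alpha\in\mathcal C^n$. Theorem \ref{thm:orthog} says that $\mathfrak F[\mathfrak G[\alpha]]=\alpha$ for every $\alpha\in\mathcal C^n$. Hence $\mathfrak F[\Phi]$ is finitely supported and $\mathfrak G[\mathfrak F[\Phi]]=\Phi$.
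\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{Matching distributions}\label{sec:matching}

This section gives a direct proof of \cite[Theorem 10.4.1]{BW}. The strategy of reducing to a frozen boundary condition by exchange relations is that of \cite{Gal}. The computation with two paths is a form of \cite[Section 5.3]{BW} and \cite[Proposition 2.1]{BB}. We need neither the Hecke algebra of \cite{Gal} nor the Lagrange interpolation of \cite{BW}.

\subsection{The two distributions}

Now every edge has a single label. Let $p(z)=(1-z)/(1-qz)$. At a vertex with parameter $z$, distinct labels $a$ from the left and $b$ from below go straight with weight $q^{[a<b]}p(z)$, and both turn with weight $1-q^{[a<b]}p(z)$. Equal labels pass with weight $1$.

Take $N$ rows with rapidities $x_i$ and $M$ columns with rapidities $y_m$, with $z=x_iy_m$ at their crossing. All bottom labels are $0$. Let $\mathcal I\subset\{1,\dots,M\}$ and $\mathcal J\subset\{1,\dots,N\}$ satisfy $|\mathcal I|+|\mathcal J|=N$. In both partition functions below, the nonzero top labels are in the columns $\mathcal I$.
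\begin{itemize}
\item For $\mathbb P_{\rm 6v}(\mathcal I,\mathcal J)$, the rows are numbered downward, all left labels are $1$, and the nonzero right labels are in the rows $\mathcal J$.
\item For $\mathbb P_{\rm col}(\mathcal I,\mathcal J)$, the rows are numbered upward, row $i$ has left label $i$, and the set of nonzero right labels is $\mathcal J$.
\end{itemize}

We quote the Yang--Baxter equation for these weights \cite{Jim,KMMO} in the following form. Take adjacent rows with rapidities $x$ (lower) and $x'$ (upper). A \emph{crossing} exchanges an upper label $a$ and a lower label $b\ne a$ with weight $q^{[a<b]}p(x/x')$, and keeps them with the complementary weight. It has weight $1$ on equal labels. Then attaching the crossing on the left has the same effect as interchanging the two row rapidities and attaching that same crossing on the right.

\subsection{Equivalence of the distributions}

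\begin{thm}
As rational functions of the parameters, $\mathbb P_{\rm 6v}(\mathcal I,\mathcal J)=\mathbb P_{\rm col}(\mathcal I,\mathcal J)$.
\end{thm}

\begin{proof}
Fix $\mathcal I$, omit it from the notation, and let $k=|\mathcal I|$.

\medskip
\underline{\bf Step 1: The set $\mathcal J=\{k+1,\dots,N\}$.}
In both models the paths in rows $k+1,\dots,N$ must run straight, with total weight $\prod_{i>k}\prod_mp(x_iy_m)$. The other $k$ paths all exit at the top. Summing over their colours gives the colour-blind weight, because the two outcomes at a meeting of paths have total weight $1$. The two sides now differ only in the order of $x_1,\dots,x_k$. This order is immaterial by the Yang--Baxter equation, since in these rows the left labels are all $1$ and the right labels are all $0$.

\medskip
\underline{\bf Step 2: An exchange relation.}
Suppose that $j\notin\mathcal J$ and $j+1\in\mathcal J$, and let $\mathcal J'$ be $\mathcal J$ with $j+1$ replaced by $j$. Let $\mathfrak s_j$ interchange $x_j$ and $x_{j+1}$, and put $t=p(x_j/x_{j+1})$. We claim that both partition functions satisfy
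\begin{equation}\label{exchange}
\mathfrak s_j\mathbb P(\mathcal J)=(1-qt)\,\mathbb P(\mathcal J)+t\,\mathbb P(\mathcal J').
\end{equation}
This determines $\mathbb P(\mathcal J')$ from $\mathbb P(\mathcal J)$. Every set of size $N-k$ is reached from the set in Step 1 by such moves, so the claim implies the theorem.

For $\mathbb P_{\rm 6v}$, the crossing has weight $1$ on the left, and \eqref{exchange} is the Yang--Baxter equation itself. For $\mathbb P_{\rm col}$, the crossing sums to $1$ on the right. This gives
\begin{equation}\label{swap}
\mathfrak s_j\mathbb P_{\rm col}(\mathcal J)=(1-t)\,\mathbb P_{\rm col}(\mathcal J)+t\,\widetilde{\mathbb P}(\mathcal J),
\end{equation}
where in $\widetilde{\mathbb P}$ the left labels $j$ and $j+1$ are interchanged.

Identify the colours $j$ and $j+1$, and fix the resulting configuration. Their edges form an upper strand, which exits at the top, and a lower strand, which exits on the right. Only the weights at meetings of these strands depend on how the two colours are restored. Record whether $j+1$ is on the upper or the lower strand. A meeting with parameter $z$ acts on these two possibilities by the matrix $K(p(z))$, where
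\[
K(v)=\begin{pmatrix}1-v&v\\ qv&1-qv\end{pmatrix},\qquad K(v)K(w)=K\big(v+w-(1+q)vw\big).
\]
So all the meetings together act by some $K(v)$. Up to a common factor, the fixed configuration contributes $v$ to $\mathbb P_{\rm col}(\mathcal J)$, $1-v$ to $\mathbb P_{\rm col}(\mathcal J')$, and $1-qv$ to $\widetilde{\mathbb P}(\mathcal J)$. Hence $\widetilde{\mathbb P}(\mathcal J)=\mathbb P_{\rm col}(\mathcal J')+(1-q)\mathbb P_{\rm col}(\mathcal J)$, and \eqref{swap} becomes \eqref{exchange}.
\end{proof}

\end{document}
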